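\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\bD}{\mathbf D}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the corrector theorem for diffusion-homogenization
limits of linear transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a linear transport equation with mean free path $\eps$ in a medium
of period $\alpha$, when $\alpha$ and $\eta=\eps/\alpha$ are both small. Bal,
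Ben Abdallah and Puel identified the solution up to an error $o(\eta+\alpha)$.
We give a short proof of their theorem, which yields the error
$O(\eta^2+\alpha^2)$ for less regular sources. No relation between $\eta$ and
$\alpha$ is assumed.

The proof solves no $\eta$-dependent cell problem. After a Bloch transform, one
elementary $L^2$ estimate reduces the equation to a scalar unknown, which one
explicit test function then determines. The same estimate, applied to the
antisymmetric part of the solution, rules out a drift.
\end{abstract}

\section{Setting of the problem}

Particles that collide frequently with a finely structured periodic medium
behave, at large scales, like a diffusion with constant coefficients. The first
corrections to this picture are the subject of this paper. Let $\eps$ be the
mean free path, $\alpha$ the period, and $\eta=\eps/\alpha$. The particle
density $f=f^{\eps,\eta}$ solves
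\begin{equation}\label{eq:tr}
 v\cdot\nabla_x f+\eps f+\frac1\eps Q_\alpha f=\eps S_\alpha
 \qquad\mbox{in }\Rm^d\times V.
\end{equation}
The subscript $\alpha$ means that the variable $y\in Y=\Rm^d/\Zm^d$ is set equal
to $x/\alpha$, as in $S_\alpha(x,v)=S(x,\frac x\alpha,v)$. The collision operator
and its adjoint in $L^2(V,d\nu)$ are
\[
 Qg=\Sigma(y,v)g-\int_V\sigma(y,v',v)g(v')d\nu(v'),\qquad
 Q^*g=\Sigma(y,v)g-\int_V\sigma(y,v,v')g(v')d\nu(v').
\]

For $\eta=1$, the limit is studied in \cite{AB,GM}, among others. For
$\eta\ll1$, it was obtained by Sentis \cite{Se} when the equilibria do not depend
on $y$, and by Ben Abdallah, Puel and Vogelius \cite{BPV} when they do. Weak
limits in non-periodic media are treated in \cite{BH}. The theorem that we
reprove is due to Bal, Ben Abdallah and Puel \cite[Theorem 2.1]{BBP}. It gives
strong convergence together with the correctors of order $\eta$ and $\alpha$.

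The difficulty is that the cell operator $\eta v\cdot\nabla_y+Q$ degenerates as
$\eta\to0$, while $\alpha$ may be smaller than every power of $\eta$. A
truncation error in $\eta$ is thus not obviously harmless once it is divided by
$\eps^2$. In \cite{BBP}, the solution is first expanded to third order in $\eps$
by means of exact cell solutions. Three of these, and two macroscopic densities,
are then expanded in $\eta$. The remainders require uniform bounds from above and
below on the exact equilibrium, and $H^k$ estimates for the inverse cell
operator, which are proved by contradiction and induction on $k$.

None of these steps is needed below. We use only explicit polynomials of degree
two in $\eta$, and one $L^2$ estimate which is proved directly. The truncation is
harmless because the only dangerous error term is antisymmetric under
$(y,v)\mapsto(-y,-v)$. It therefore sees only the antisymmetric part of the
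solution, and that part is small.

The ingredients have known origins. The cell functions and the symmetry
assumptions are those of \cite{BPV,BBP}. Estimating a resolvent on each Bloch
fiber is the method of Birman and Suslina \cite{BS}, whose second order $L^2$
approximation for elliptic operators also contains a direct and an adjoint
corrector; see also \cite{CV}, and \cite{PSSZ} for non-symmetric jump operators.
For transport in a homogeneous medium, energy estimates are combined with a fluid
mode in \cite{BM}. Dividing by an equilibrium in the energy estimate is classical
\cite{AB,BBP}; here an approximate equilibrium suffices. The different scalings
of the even and odd parts in $v$ are as in \cite{JPT,ES}, and Step 3 in
section~\ref{sec:apriori} is a simple kinetic Poincar\'e inequality in the spirit
of \cite{AAMN}.

Section \ref{sec:main} states the result and compares it with \cite{BBP}. The
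$L^2$ estimate is proved in section \ref{sec:apriori}. The auxiliary functions of
section \ref{sec:aux} are used in section \ref{sec:density} to compute the
density at a given frequency, and section \ref{sec:proof} integrates over
frequencies. The appendix proves the classical facts, free of small parameters,
that give a meaning to the statement.

\section{Main result}\label{sec:main}

For $H(x,y,v)=\sum_{\ell\in\Zm^d}H_\ell(x,v)e^{2\pi i\ell\cdot y}$, set
$\tn H=\sum_\ell\|H_\ell\|_{H^2(\Rm^d;L^2(V))}$. We work under the following
{\bf Assumptions}, all of which follow from those of \cite{BBP}.
\begin{itemize}
\item[(H1)] The set $V=-V\subset\Rm^d$ is compact, and $\nu$ is a symmetric
probability measure on $V$ that is not carried by a hyperplane. Thus
$\|v\cdot p\|_{L^2(V)}\ge c|p|$ for $p\in\Rm^d$, with $c>0$.
\item[(H2)] $\tn S<\infty$. This holds if $S\in H^2(\Rm^d;H^s(Y;L^2(V)))$ for
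some $s>d/2$.
\item[(H3)] The kernel $\sigma\in C^0(V\times V;C^\infty(Y))$ and a function
$\psi^*(v)$, independent of $y$, take their values between two positive
constants. The relation $Q^*\psi^*=0$ holds for all $y$ and defines $\Sigma$.
\item[(H4)] $\sigma(y,v',v)=\sigma(y,-v',-v)=\sigma(-y,v',v)$ and
$\psi^*(-v)=\psi^*(v)$.
\end{itemize}
We write $A=v\cdot\nabla_y$ and
\[
 (F,G)=\int_{Y\times V}FG\,dy\,d\nu,\qquad
 \av F_V=\int_VF\psi^*d\nu,\qquad \av F=(F,\psi^*).
\]
The pairing $(\cdot,\cdot)$ is bilinear, also for complex functions. A function
of $(y,v)$ is called smooth if it lies in $C^\infty(Y;L^\infty(V))$.

The following facts are proved in the appendix. The kernel of $Q$ is spanned by a
positive function $\psi(y,v)$ with $\av\psi_V=1$. The operator $Q$ has an inverse
$Q^{-1}$ on $\{\av g_V=0\}$, and $Q^*$ has an inverse $Q^{*-1}$ on
$\{\int_Vg\psi\,d\nu=0\}$. Both spaces contain all functions that are odd in $v$.
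The mutually adjoint operators
\[
 L\rho=-\av{AQ^{-1}A(\rho\psi)}_V,\qquad
 L^*\phi=-\int_V\psi\,AQ^{*-1}A(\phi\psi^*)\,d\nu
\]
are elliptic on $Y$, and $\ker L$ is spanned by a function $\rho^0>0$ with
$\int_Y\rho^0dy=1$. The equations $L\rho=g$ and $L^*\phi=g$ have unique odd
solutions $L^{-1}g$ and $L^{*-1}g$ when $g(y)$ is odd. Finally, $\psi$ and
$\rho^0$ are even in each variable, and $Q^{-1}$, $Q^{*-1}$ preserve the parity in
each variable.

We can now define the cell functions, the last six being vector valued:
\begin{equation}\label{eq:cell}
\begin{gathered}
 \psi^0=\rho^0\psi,\qquad \psi^1=-Q^{-1}A\psi^0,\qquad \psi^2=-Q^{-1}A\psi^1,\\
 \begin{aligned}
 \theta&=L^{-1}\av{v\psi^1-AQ^{-1}(v\psi^0)}_V,\quad&
 \theta^*&=L^{*-1}\textstyle\int_V\psi\,AQ^{*-1}(v\psi^*)d\nu,\\
 \chi^0&=Q^{-1}\big(v\psi^0-A(\theta\psi)\big),&
 \chi^{*0}&=Q^{*-1}\big(v\psi^*+A(\theta^*\psi^*)\big),\\
 \chi^1&=Q^{-1}(v\psi^1-A\chi^0),&
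 \chi^{*1}&=Q^{*-1}A\chi^{*0}.
 \end{aligned}
\end{gathered}
\end{equation}
Since $A$ reverses the parity in each variable, their parities are
\begin{equation}\label{eq:parity}
\begin{array}{c|cc}
 &\mbox{even in }v&\mbox{odd in }v\\ \hline
 \mbox{even in }y&\psi^0,\ \psi^2&\chi^0,\ \chi^{*0}\\
 \mbox{odd in }y&\theta\psi,\ \theta^*\psi^*,\ \chi^1,\ \chi^{*1}&\psi^1
\end{array}
\end{equation}
All of them are well defined and smooth. Indeed, the data for
$\psi^1,\chi^0,\chi^{*0}$ are odd in $v$, and those for $\theta,\theta^*$ are odd
in $y$. The three remaining solvability conditions,
\begin{equation}\label{eq:solv}
 \av{A\psi^1}_V=0,\qquad \av{v\psi^1-A\chi^0}_V=0,\qquad
 \int_V\psi\,A\chi^{*0}d\nu=0,
\end{equation}
are the equations that define $\rho^0$, $\theta$ and $\theta^*$. The diffusion
matrix is
\begin{equation}\label{eq:D}
 \bD=\int_{Y\times V}\big(\chi^{*0}\otimes v\psi^0
      +\theta^*\psi^*\otimes v\psi^1\big)dy\,d\nu .
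\end{equation}
It satisfies $\bD p\cdot p\ge c|p|^2$ by Proposition \ref{prop:D}.

\begin{theorem}\label{th:main}
Assume {\rm(H1)--(H4)}. Let $n^{0,0}$ and $n^{1,-1}$ be the solutions in
$L^2(\Rm^d)$ of
\begin{equation}\label{eq:n}
 n^{0,0}-\nabla_x\cdot(\bD\nabla_xn^{0,0})=\av S,\qquad
 n^{1,-1}-\nabla_x\cdot(\bD\nabla_xn^{1,-1})=-\nabla_x\cdot\av{\theta^*S},
\end{equation}
and set
\begin{equation}\label{eq:U}
 U(x,y,v)=n^{0,0}\psi^0+\eta\,n^{0,0}\psi^1
 +\alpha\big(-\psi\,\theta\cdot\nabla_xn^{0,0}+n^{1,-1}\psi^0\big).
\end{equation}
There are $\eta_0>0$ and $C$, depending only on $V,\nu,\sigma,\psi^*$, such that
for $0<\eta\le\eta_0$, $0<\alpha\le1$ and $\eps=\eta\alpha$, the solution
$f^{\eps,\eta}\in L^2(\Rm^d\times V)$ of \eqref{eq:tr} satisfies
\begin{equation}\label{eq:main}
 \|f^{\eps,\eta}-U_\alpha\|_{L^2(\Rm^d\times V)}\le C(\eta^2+\alpha^2)\tn S .
\end{equation}
In particular, the error is $o(\eta+\frac\eps\eta)$ as $\eta$ and
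$\frac\eps\eta$ tend to $0$.
\end{theorem}

The next two remarks identify \eqref{eq:U} with the expansion in
\cite[Theorem 2.1]{BBP}, where $\theta$ and $\theta^*$ are called $\theta^{-1}$
and $\theta^{*-1}$. They are not used in the proof.

\begin{remark}
Some terms in \cite{BBP} vanish by parity. The expansion there contains
$\eta n^{0,1}\psi^0$, where $n^{0,1}$ solves the diffusion equation with source
$\nabla_x\cdot(\bD^1\nabla_xn^{0,0})$, and $\bD^1$ is the integral of
\[
 \theta^*\psi^*\otimes v(\psi^2+\rho^2\psi)
 +(\chi^{*0}+\theta^{*0}\psi^*)\otimes v\psi^1
 +(\chi^{*1}+\theta^{*1}\psi^*)\otimes v\psi^0
\]
for certain functions $\rho^2,\theta^{*0},\theta^{*1}$ of $y$. Among them,
$\theta^{*0}=L^{*-1}\int_V\psi A\chi^{*1}d\nu$ is zero, because $A\chi^{*1}$ is
odd in $v$. The displayed expression is then odd in $v$, so that $\bD^1=0$ and
$n^{0,1}=0$. Next, the source for $n^{1,-1}$ in \cite[Proposition 6.2]{BBP}
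differs from ours by derivatives of $n^{0,0}$ whose coefficients are the
integrals of $\psi\theta^*\psi^*$, $v\otimes\chi^0\otimes\theta^*\psi^*$ and
$v\otimes\theta\psi\otimes\chi^{*0}$. These functions are odd in $y$, so the two
sources agree.
\end{remark}

\begin{remark}
The arXiv statement of \cite[Theorem 2.1]{BBP} prints the term
$\psi\,\theta\cdot\nabla_xn^{0,0}$ with a plus sign. This is a misprint: the
proof there has $f^{1,\eta}=-\chi^\eta\cdot\nabla_xn^{0,\eta}+n^{1,\eta}\psi^\eta$
and $\chi^\eta=\eta^{-1}\theta\psi+O(1)$, in agreement with \eqref{eq:U}. Also,
$Q^{-1}$ always denotes the true inverse, as it does in the computations of
\cite{BBP}.
\end{remark}

From now on, $\eta$ and $\alpha$ lie in $(0,1]$. The positive constants $c,C$
depend only on $V,\nu,\sigma,\psi^*$ unless we say otherwise.

\section{A priori estimates}\label{sec:apriori}

On functions of the form $e^{ik\cdot x/\alpha}F(\frac x\alpha,v)$ with
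$k\in[-\pi,\pi]^d$, the left-hand side of \eqref{eq:tr}, multiplied by
$\alpha^2/\eps$, acts as
\[
 \cT_k=T+\frac i\eta\,v\cdot k+\alpha^2,\qquad
 T=\frac1{\eta^2}Q+\frac1\eta A .
\]
The domain of $\cT_k$ is $\cH=\{F\in L^2(Y\times V):AF\in L^2(Y\times V)\}$.
Trigonometric polynomials in $y$ with coefficients in $L^2(V)$ are dense in
$\cH$, which justifies the integrations by parts below. The adjoint
$T^*=\eta^{-2}Q^*-\eta^{-1}A$ satisfies $T^*\psi^*=0$. We use the two bounded
parameters
\[
 \kappa=(\alpha^2+|k|^2)^{1/2},\qquad \mu=\eta^2+\kappa^2 .
\]

Let $\|\cdot\|$ be the norm of $L^2(Y\times V)$. With $F_e$ and $F_o$ the even
and odd parts of $F$ in $v$, define
\[
 \|F\|_+^2=\|F_e\|^2+\eta^{-2}\|F_o\|^2,\qquad
 \|F\|_-^2=\|F_e\|^2+\eta^{2}\|F_o\|^2 .
\]
Then $\eta\|F\|\le\|F\|_-\le\|F\|\le\|F\|_+$. Even and odd functions are
orthogonal, and multiplication by $v\cdot k$ exchanges them. Hence
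\begin{equation}\label{eq:norms}
 |(F,G)|\le\|F\|_+\|G\|_-,\qquad
 \|\eta^{-1}(v\cdot k)F\|_-\le C\kappa\|F\|_+ .
\end{equation}

Our approximate equilibrium is $W=\psi^0+\eta\psi^1+\eta^2\psi^2$. By
\eqref{eq:cell}, for small $\eta$,
\begin{equation}\label{eq:W}
 TW=\eta A\psi^2,\qquad \av W=1,\qquad c\le W\le C .
\end{equation}
We also need two product rules, which are checked by expanding both sides. For a
bounded real $w$ and a complex $u$, with primes denoting values at $v'$,
\begin{align}
 Q(wu)&=u\,Qw+\int_V\sigma(y,v',v)w'(u-u')d\nu',\label{eq:prod1}\\
 2\re\big(\bar u\,Q(wu)\big)&=Q(w|u|^2)+|u|^2Qw
   +\int_V\sigma(y,v',v)w'|u-u'|^2d\nu'.\label{eq:prod2}
\end{align}
For smooth $w$, both rules hold for $A$ in place of $Q$, without the integrals.

\begin{proposition}\label{prop:apriori}
{\rm(i)} There are $\eta_0>0$ and $C$ such that, for $\eta\le\eta_0$, all
$\alpha$ and $k$, and all $F\in\cH$ with $\av F=0$,
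\begin{equation}\label{eq:apriori}
 \|F\|_+\le C\|\cT_kF\|_- .
\end{equation}
{\rm(ii)} If $\kappa\ge\delta>0$, the same holds for all $F\in\cH$, with $\eta_0$
and $C$ depending also on $\delta$.
\end{proposition}

\begin{proof}
Set $G=\cT_kF$, $u=F/W$, $u^\perp=u-\int_Vu\,d\nu$ and
$M=\eta^{-1}\|u^\perp\|+\alpha\|u\|$.

{\bf Step 1: Dissipation.} From \eqref{eq:prod2} and $T^*\psi^*=0$ we get
\[
 2\re\av{\bar uG}=\frac1{\eta^2}\Big\langle\int_V\sigma W'|u-u'|^2d\nu'\Big\rangle
 +2\alpha^2\av{W|u|^2}+\av{|u|^2TW}.
\]
Since $\iint|u-u'|^2d\nu\,d\nu'=2\int|u^\perp|^2d\nu$ and $|TW|\le C\eta$, this
implies
\begin{equation}\label{eq:energy}
 M^2\le C\big(|\av{\bar uG}|+\eta\|u\|^2\big)
 \le C\big(\|u\|_+\|G\|_-+\eta\|u\|^2\big).
\end{equation}

{\bf Step 2: Transport.} By \eqref{eq:prod1}, the equation $\cT_k(Wu)=G$ reads
\[
 W\,v\cdot(\nabla_y+ik)u=\eta G-\frac1\eta\int_V\sigma W'(u-u')d\nu'
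 -\eta(TW+\alpha^2W)u .
\]
Therefore $\|v\cdot(\nabla_y+ik)u\|\le CZ$, where $Z=\|G\|_-+M+\eta\|u\|$.

{\bf Step 3: Velocity averages.} Write $u=\sum_\ell u_\ell(v)e^{2\pi i\ell\cdot y}$,
$c_\ell=\int_Vu_\ell\,d\nu$ and $\zeta_\ell=2\pi\ell+k$. By (H1),
\[
 |\zeta_\ell||c_\ell|\le C\|(v\cdot\zeta_\ell)c_\ell\|_{L^2(V)}
 \le C\|(v\cdot\zeta_\ell)u_\ell\|_{L^2(V)}
   +C|\zeta_\ell|\,\|u_\ell-c_\ell\|_{L^2(V)} .
\]
For $\ell\ne0$ we divide by $|\zeta_\ell|\ge\pi$, square and sum. For $\ell=0$ we
add the inequality $\alpha|c_0|\le M$. Together with Step 2 and
$\|u^\perp\|\le M$, this gives
\[
 \|u-c_0\|+\kappa|c_0|\le CZ .
\]
It follows that $|c_0|\le CZ$. This is clear in case (ii), and in case (i) it
comes from $0=\av{Wu}=c_0+\av{W(u-c_0)}$.

As $\|u_o\|\le\|u^\perp\|\le\eta M$, we have shown that $\|u\|_+\le CZ$. By
\eqref{eq:energy},
\[
 \|u\|_+^2\le C\big(\|G\|_-^2+\|u\|_+\|G\|_-+\eta\|u\|_+^2\big),
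\]
so $\|u\|_+\le C\|G\|_-$ for small $\eta$. Finally $\|Wu\|_+\le C\|u\|_+$,
because $W_o=\eta\psi^1$.
\end{proof}

\section{The auxiliary functions}\label{sec:aux}

We call a function \emph{symmetric} or \emph{antisymmetric} if it is even or odd
under the joint reflection $(y,v)\mapsto(-y,-v)$, and we write $F=F^s+F^a$
accordingly. This reflection commutes with $T$, and it preserves the pairing and
the norms $\|\cdot\|_\pm$. By \eqref{eq:parity}, $W$ is symmetric, while
\[
 X=\theta\psi+\eta\chi^0+\eta^2\chi^1,\qquad
 X^*=\theta^*\psi^*+\eta\chi^{*0}+\eta^2\chi^{*1}
\]
are antisymmetric. All three are bounded in $\|\cdot\|_+$ uniformly in $\eta$.
They provide approximate null vectors of $\cT_k$ and of its transpose:
\[
 \Phi=W-ik\cdot X,\qquad \Phi^*=\psi^*-ik\cdot X^* .
\]
We set $\omega=\alpha^2+\bD k\cdot k$, so that $\omega\ge c\kappa^2$.

\begin{proposition}\label{prop:aux}
We have $\av\Phi=1$, $\|\Phi\|_+\le C$ and $\|\cT_k\Phi\|_-\le C\mu$. Moreover,
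there are a symmetric function $E^s$ and an antisymmetric function $E^a$ such that
\begin{gather}
 (\cT_kF,\Phi^*)=(F,E^s)+(F^a,E^a)\qquad\mbox{for all }F\in\cH,\label{eq:test}\\
 \|E^s\|_-\le C\kappa^2,\qquad \|E^a\|_-\le C\kappa\mu,\qquad
 |(\Phi,E^s)-\omega|\le C\eta^2\kappa^2 .\label{eq:E}
\end{gather}
\end{proposition}

\begin{proof}
The first two claims follow from $\av W=1$, $\av X=0$ and the bounds on $W$ and
$X$. The definitions \eqref{eq:cell} give
\[
 TX=\frac1\eta\,vW+\eta(A\chi^1-v\psi^2),\qquad
 T^*X^*=\frac1\eta\,v\psi^*-\eta A\chi^{*1}.
\]
With \eqref{eq:W}, we obtain
\[
 \cT_k\Phi=\eta\big(A\psi^2-ik\cdot(A\chi^1-v\psi^2)\big)
 +\frac1\eta(v\cdot k)(k\cdot X)+\alpha^2\Phi .
\]
The first term is odd in $v$, so it is $O(\eta^2)$ in $\|\cdot\|_-$. The other two
are $O(\kappa^2)$ by \eqref{eq:norms}. In the same way,
$(T^*+\frac i\eta v\cdot k+\alpha^2)\Phi^*=E^s+E^a$ with
\[
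 E^s=\alpha^2\psi^*+\frac1\eta(v\cdot k)(k\cdot X^*),\qquad
 E^a=ik\cdot(\eta A\chi^{*1}-\alpha^2X^*).
\]
This proves \eqref{eq:test}, since $(F^s,E^a)=0$. The bound on $E^s$ follows from
\eqref{eq:norms}, and the bound on $E^a$ holds because $A\chi^{*1}$ is odd in $v$.
Lastly, $(X,E^s)=0$ by symmetry, so
\[
 (\Phi,E^s)=\alpha^2+\frac1\eta\big((v\cdot k)W,k\cdot X^*\big).
\]
The pairing on the right is a polynomial of degree at most four in $\eta$, with
coefficients $O(|k|^2)$. The even powers of $\eta$ have integrands that are odd in
$v$, and so they vanish. The coefficient of $\eta$ is $\bD k\cdot k$ by
\eqref{eq:D}.
\end{proof}

\section{Estimate on the density}\label{sec:density}

For $G\in L^2(Y\times V)$, define
\[
 m_0=\frac{\av G}\omega,\qquad m_1=-\frac{ik\cdot\av{\theta^*G}}\omega,\qquad
 P_kG=m_0\big(\psi^0+\eta\psi^1-ik\cdot\theta\psi\big)+m_1\psi^0 .
\]
Since $\omega\ge c\kappa^2$, we have
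\begin{equation}\label{eq:m}
 |m_0|\le C\kappa^{-2}\|G\|,\qquad |m_1|\le C\kappa^{-1}\|G\|,\qquad
 \|P_kG\|\le C\kappa^{-2}\|G\| .
\end{equation}
We show that $P_k$ is an approximate inverse of $\cT_k$ by comparing the density
$\av F$ with $m_0+m_1$.

\begin{proposition}\label{prop:density}
There are $\eta_0>0$ and $C$ such that, for $\eta\le\eta_0$, all $\alpha$ and $k$,
all $F\in\cH$, and $G=\cT_kF$,
\begin{equation}\label{eq:fiber}
 \|F-P_kG\|\le C\frac\mu{\kappa^2}\|G\| .
\end{equation}
\end{proposition}

\begin{proof}
Let $N=\av F$, $R=F-N\Phi$ and $m=m_0+m_1$. Both $R$ and $F^a$ have zero mean
$\av\cdot$, and they solve
\[
 \cT_kR=G-N\cT_k\Phi,\qquad \cT_0F^a=G^a-\frac i\eta(v\cdot k)F^s .
\]
We apply Proposition \ref{prop:apriori}(i) to each equation. With Proposition
\ref{prop:aux} and \eqref{eq:norms}, we find successively
\begin{align}
 \|R\|_+&\le C\big(\|G\|+\mu|N|\big),\label{eq:R}\\
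 \|F^a\|_+&\le C\big(\|G\|+\kappa\|N\Phi+R\|_+\big)
 \le C\big(\|G\|+\kappa|N|\big).\label{eq:Fa}
\end{align}
The factor $\kappa$ in \eqref{eq:Fa} is what excludes a drift. Now
\eqref{eq:test} reads
\[
 (G,\Phi^*)=N(\Phi,E^s)+(R,E^s)+(F^a,E^a),
\]
and the left-hand side equals $\omega m+O(\kappa\eta\|G\|)$. By \eqref{eq:E},
\eqref{eq:R} and \eqref{eq:Fa},
\[
 \omega|N-m|\le C\Big(\kappa\eta\|G\|+\eta^2\kappa^2|N|
 +\kappa^2\big(\|G\|+\mu|N|\big)+\kappa\mu\big(\|G\|+\kappa|N|\big)\Big).
\]
Dividing by $\omega$, we obtain
\begin{equation}\label{eq:N}
 |N-m|\le C_1\mu\big(\kappa^{-2}\|G\|+|N|\big).
\end{equation}

We claim that $|N|\le C\kappa^{-2}\|G\|$. Fix $\delta>0$ with $4C_1\delta^2=1$,
and take $\eta_0\le\delta$ so small that Proposition \ref{prop:apriori}(ii) also
applies. If $\kappa\ge\delta$, the claim follows from that proposition. If
$\kappa\le\delta$, then $C_1\mu\le\frac12$, and it follows from \eqref{eq:N} and
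\eqref{eq:m}.

Consequently, $\|R\|$ and $|N-m|$ are at most $C\mu\kappa^{-2}\|G\|$. It remains
to write
\[
 F-P_kG=R+(N-m)\Phi+m_0\big(\eta^2\psi^2-ik\cdot(X-\theta\psi)\big)
 +m_1(\Phi-\psi^0).
\]
The functions that multiply $m_0$ and $m_1$ are $O(\eta^2+\kappa\eta)$ and
$O(\eta+\kappa)$, respectively. Thus \eqref{eq:m} gives \eqref{eq:fiber}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let a hat denote the unitary Fourier transform in $x$, and let
$B=[-\frac\pi\alpha,\frac\pi\alpha)^d$. The Bloch transform of
$g\in L^2(\Rm^d\times V)$ is
\[
 \widetilde g(\xi,y,v)=\sum_{\ell\in\Zm^d}
 \hat g\Big(\xi+\frac{2\pi\ell}\alpha,v\Big)e^{2\pi i\ell\cdot y},\qquad\xi\in B .
\]
By Parseval's identity, it is an isometry into $L^2(B\times Y\times V)$, whose
norm we denote by $\|\cdot\|_B$. It turns $\nabla_x$ into
$\alpha^{-1}\nabla_y+i\xi$, and multiplication by $e^{2\pi i\ell\cdot x/\alpha}$
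into multiplication by $e^{2\pi i\ell\cdot y}$. Expanding $\sigma$ and $\Sigma$ in
Fourier series, we see that it turns $Q_\alpha$ into $Q$.

\begin{lemma}\label{lem:bloch}
If $\tn H<\infty$, then $\|H_\alpha\|_{L^2(\Rm^d\times V)}\le\tn H$ and
$\|\widetilde{H_\alpha}-\hat H\|_B\le C\alpha^2\tn H$.
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that $H=g(x,v)e^{2\pi i\ell\cdot y}$. The
first bound is then clear. For the second,
\[
 \|\widetilde{H_\alpha}-\hat H\|_B=\|\widetilde g-\hat g\|_B
 =\|\hat g\|_{L^2((\Rm^d\setminus B)\times V)}
 \le C\alpha^2\|g\|_{H^2(\Rm^d;L^2(V))}.\qedhere
\]
\end{proof}

Let $f\in L^2(\Rm^d\times V)$ solve \eqref{eq:tr}. Then $v\cdot\nabla_xf\in L^2$,
and for almost every $\xi\in B$ we have $\widetilde f(\xi)\in\cH$ and
\[
 \cT_{\alpha\xi}\widetilde f(\xi)=\alpha^2\widetilde{S_\alpha}(\xi).
\]
On the other hand, the Fourier transforms of \eqref{eq:n} and \eqref{eq:U} say
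exactly that $\hat U(\xi)=\alpha^2P_{\alpha\xi}\hat S(\xi)$. Hence
\[
 \widetilde f-\widetilde{U_\alpha}
 =\big(\widetilde f-\alpha^2P_{\alpha\xi}\widetilde{S_\alpha}\big)
 +\alpha^2P_{\alpha\xi}\big(\widetilde{S_\alpha}-\hat S\big)
 +\big(\hat U-\widetilde{U_\alpha}\big).
\]
Since $\alpha^2\mu/\kappa^2\le\eta^2+\alpha^2$, Proposition \ref{prop:density}
bounds the first term in $\|\cdot\|_B$ by $C(\eta^2+\alpha^2)\tn S$. The operators
$\alpha^2P_k$ are uniformly bounded by \eqref{eq:m}, so Lemma \ref{lem:bloch}
bounds the other two terms by $C\alpha^2(\tn S+\tn U)$. Finally
$\tn U\le C\tn S$, because the cell functions are smooth and \eqref{eq:n} gives
$\|n^{0,0}\|_{H^4}+\|n^{1,-1}\|_{H^3}\le C\tn S$. This proves \eqref{eq:main}.
\qed

\begin{remark}
The same estimates show that the solution exists and is unique. In the variable
$y=x/\alpha\in\Rm^d$, equation \eqref{eq:tr} reads
$(T+\alpha^2)f=\alpha^2S_\alpha$. For small $\eta$ we have
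$\alpha^2\|F\|\le C\|\cT_kF\|$ for every $\alpha>0$. This follows from
\eqref{eq:m} and \eqref{eq:fiber} if $\alpha\le1$. If $\alpha>1$, it follows from
the first inequality in \eqref{eq:energy}, which holds for all $\alpha$. By the
Bloch transform, $\lambda\|f\|_{L^2}\le C\|(T+\lambda)f\|_{L^2}$ on
$\Rm^d\times V$ for all $\lambda>0$. As $T$ is a bounded perturbation of a
skew-adjoint operator, $T+\lambda$ is invertible for large $\lambda$. By the
method of continuity, it is invertible for all $\lambda>0$.
\end{remark}

\appendix
\section{Classical results}

We prove here the facts quoted in section \ref{sec:main}. They are known, see
\cite{BPV,BBP}, and involve neither $\eta$ nor $\alpha$. We use the Fredholm
alternative and, for second order elliptic operators with smooth coefficients,
the smoothness of solutions and the strong maximum principle \cite{GT}.

\begin{proposition}\label{prop:Q}
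For each $y$, the kernel of $Q$ in $L^2(V)$ is spanned by a function $\psi$ with
$\av\psi_V=1$. It is smooth, bounded below by a positive constant, and even in $y$
and in $v$. The operators $Q$ and $Q^*$ are invertible on $\{\av g_V=0\}$ and
$\{\int_Vg\psi\,d\nu=0\}$, respectively. Their inverses preserve smoothness and
the parity in each variable.
\end{proposition}

\begin{proof}
Write $Q=\Sigma-K$. The operator $K$ is compact on $L^2(V)$ and maps it into
$L^\infty(V)$, while $c\le\Sigma\le C$. So $Q$ has index zero, and $\ker Q\ne\{0\}$
because $Q^*\psi^*=0$. Let $h\neq0$ be real with $Qh=0$. Then
$Q|h|=|Kh|-K|h|\le0$ and $\av{Q|h|}_V=0$, whence $|Kh|=K|h|$. Thus $h$ has one
sign, and $\av h_V\ne0$. The kernels of $Q$ and $Q^*$ are therefore one
dimensional, and $\psi=\Sigma^{-1}K\psi$ lies between two positive constants. The
Fredholm alternative gives the two inverses.

The operator $h\mapsto Qh+\av h_V$ is invertible on $L^2(V)$, hence on
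$L^\infty(V)$, and it depends smoothly on $y$. So does its inverse, which maps $1$
to $\psi$ and extends $Q^{-1}$. For $Q^{*-1}$, use
$h\mapsto Q^*h+\int_Vh\psi\,d\nu$. The parity statements follow from (H4) and
uniqueness.
\end{proof}

\begin{proposition}\label{prop:L}
The matrix $a(y)=\av{v\otimes Q^{-1}(v\psi)}_V$ satisfies $ap\cdot p\ge c|p|^2$.
The kernel of $L$ is spanned by a smooth even function $\rho^0>0$. Both $L$ and
$L^*$ are bijections of the space of smooth odd functions on $Y$.
\end{proposition}

\begin{proof}
For $p\in\Rm^d$, define $u$ by $\psi u=Q^{-1}((v\cdot p)\psi)$. The algebraic
identity \eqref{eq:prod2} gives
\[
 ap\cdot p=\av{u\,Q(\psi u)}_V
 =\frac12\Big\langle\int_V\sigma\psi'|u-u'|^2d\nu'\Big\rangle_V .
\]
If this vanishes, then $u$ is constant in $v$, so $(v\cdot p)\psi=Q(\psi u)=0$ and
$p=0$. The uniform bound follows by continuity. Thus
$L\rho=-\nabla_y\cdot(a\nabla_y\rho+b\rho)$, with $b=\av{vQ^{-1}A\psi}_V$, is
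elliptic.

The adjoint $L^*$ has no term of order zero, so its kernel consists of the
constants. Hence $\ker L$ is spanned by one real smooth function $\rho^0$, and the
ranges of $L$ and $L^*$ are the orthogonal complements of $1$ and $\rho^0$. At a
minimum of $\phi$ we have $L^*\phi\le0$, so no positive smooth function is
orthogonal to $\rho^0$. Therefore $\rho^0$ does not change sign. We may take
$\rho^0\ge0$, and then $\rho^0>0$ by the strong maximum principle. Finally, $L$ and
$L^*$ commute with $y\mapsto-y$. So $\rho^0$ is even, odd functions belong to both
ranges, and each has exactly one odd preimage.
\end{proof}

\begin{proposition}\label{prop:D}
We have $\bD p\cdot p\ge c|p|^2$ for all $p\in\Rm^d$.
\end{proposition}

\begin{proof}
Let $t=p\cdot\theta^*$, $h=p\cdot\chi^{*0}$ and $q=p+\nabla_yt$, so that
$Q^*h=(v\cdot q)\psi^*$. We have
\[
 (h,\psi^0At)=-(th,A\psi^0)=(th,Q\psi^1)=\big(t\psi^*,(v\cdot q)\psi^1\big)
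 =\big(t\psi^*,(v\cdot p)\psi^1\big).
\]
The first equality uses the third relation in \eqref{eq:solv}. The last one uses
$\av{\psi^1A(t^2)}=-\av{t^2A\psi^1}=0$, which follows from the first relation in
\eqref{eq:solv}. Inserting this in \eqref{eq:D}, we conclude that
\[
 \bD p\cdot p=\big(h,(v\cdot q)\psi^0\big)=\int_Y\rho^0\,aq\cdot q\,dy
 \ge c\int_Y|p+\nabla_yt|^2dy\ge c|p|^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack,
\emph{Variational methods for the kinetic Fokker--Planck equation},
Anal. PDE 17 (2024).

\bibitem{AB} G. Allaire and G. Bal, \emph{Homogenization of the criticality
spectral equation in neutron transport}, M2AN Math. Model. Numer. Anal. 33 (1999).

\bibitem{BBP} G. Bal, N. Ben Abdallah and M. Puel, \emph{A corrector theory for
diffusion-homogenization limits of linear transport equations},
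arXiv:1201.4424 (2012).

\bibitem{BH} C. Bardos and H. Hutridurga, \emph{Simultaneous diffusion and
homogenization asymptotic for the linear Boltzmann equation},
arXiv:1605.01610 (2016).

\bibitem{BPV} N. Ben Abdallah, M. Puel and M. S. Vogelius, \emph{Diffusion and
homogenization limits with separate scales}, Multiscale Model. Simul. 10 (2012).

\bibitem{BS} M. Sh. Birman and T. A. Suslina, \emph{Homogenization with corrector
term for periodic elliptic differential operators},
St. Petersburg Math. J. 17 (2006).

\bibitem{BM} E. Bouin and C. Mouhot, \emph{Quantitative fluid approximation in
transport theory: a unified approach}, arXiv:2011.07836 (2020).

\bibitem{CV} C. Conca and M. Vanninathan, \emph{Homogenization of periodic
structures via Bloch decomposition}, SIAM J. Appl. Math. 57 (1997).

\bibitem{ES} H. Egger and M. Schlottbom, \emph{Diffusion asymptotics for linear
transport with low regularity}, arXiv:1309.6880 (2013).

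\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GM} T. Goudon and A. Mellet, \emph{Homogenization and diffusion
asymptotics of the linear Boltzmann equation}, ESAIM Control Optim. Calc. Var. 9
(2003), 371--398.

\bibitem{JPT} S. Jin, L. Pareschi and G. Toscani, \emph{Uniformly accurate
diffusive relaxation schemes for multiscale transport equations},
SIAM J. Numer. Anal. 38 (2000).

\bibitem{PSSZ} A. Piatnitski, V. Sloushch, T. Suslina and E. Zhizhina,
\emph{Homogenization of non-symmetric convolution type operators},
arXiv:2506.07176 (2025).

\bibitem{Se} R. Sentis, \emph{Approximation and homogenization of a transport
process}, SIAM J. Appl. Math. 39 (1980).

\end{thebibliography}
\end{document}
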